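\documentclass[notitlepage,amsmath,amssymb,aps]{revtex4-1}
\begin{document}

\title{\it \huge \textbf{Four-muon signatures of vectorlike quarks, heavy Higgses and vectorlike leptons at the HL-LHC}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent\textbf{Executive Summary:} Searches proposed for the type-II two Higgs doublet model with vectorlike fermions combine the heavy Higgs bosons either with new quarks or with new leptons. We show that the reach improves when all three appear in one decay chain. For doublet fermions, every such chain contains two muons, whether the Higgs boson is neutral or charged, real or virtual. QCD pair production then gives four hard muons and two $b$ quarks. We derive the branching ratio in closed form and estimate the efficiency analytically. With an existing ATLAS signal region and its published background, the projected 95\% CL reach of the HL-LHC is 2.55 TeV for vectorlike quarks and 1.7 TeV for vectorlike leptons, for Yukawa couplings up to one. A tighter selection, whose background we estimate by scaling, gives 2.85 TeV and 1.9 TeV, and reaches heavy Higgs masses of 2.5 TeV at $\tan\beta<10$. The best previous projections in this model are 2.4, 1.6 and 2.2 TeV. For couplings up to 3.5, the reach is 2.25 TeV for new leptons and, through virtual exchange at large $\tan\beta$, 3.7 TeV for heavy Higgses. No event simulation is used.
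\end{abstract}

\maketitle

\section{Introduction}

A second Higgs doublet and a vectorlike family appear together in many extensions of the Standard Model (SM). Yukawa couplings between them allow new quarks to decay to heavy Higgses~\cite{DLS19,DLMS20,DLMS21}, and heavy Higgses to decay to new leptons~\cite{DLS16}. Dermisek, Kawamura, Lunghi, McGinnis and Shin~\cite{Snowmass} collected the resulting projections for the High Luminosity LHC (HL-LHC) in the type-II two Higgs doublet model (2HDM). The first cascade reaches doublet quarks of 2.4 TeV and Higgs bosons of 2.2 TeV~\cite{DLMS21}. The second reaches leptons of 1.5 TeV and, in an estimate with flat efficiencies, Higgs bosons of up to 3.3 TeV at $\tan\beta\gtrsim10$.

The same authors later simulated the leptonic channels of the second cascade~\cite{DKLMS22}. For couplings up to 1 they found sensitivity to Higgs (lepton) masses of 2.2 (1.5) TeV. Their best reach, in a scan with couplings up to 3.5, is 2.7 (2.0) TeV. Drell-Yan searches now exclude doublet leptons mixing with the muon below 1.27 TeV~\cite{ATLASVLL}, and are projected to reach about 1.6 TeV~\cite{CMSreview}. A recent study of top partners decaying through $H^\pm\to\tau\nu$ finds an exclusion reach near 2.1 TeV~\cite{Mandal}. In a composite Higgs model, six-top events allow discovery of top partners up to about 2.5 TeV~\cite{Han}.

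The first cascade has a QCD production rate but a large multijet background. The second is clean, but its production rate is small at moderate $\tan\beta$. We point out that joining them,
\begin{equation}
pp\to Q\bar Q,\qquad Q\to b\,\Phi,\qquad \Phi\to L\,\mu^+,\qquad L\to V\mu^-,
\label{eq:chain}
\end{equation}
removes both limitations. Here $Q=(t_4,b_4)$ and $L=(\nu_4,e_4)$ are vectorlike doublets, $\Phi$ is the heavy Higgs doublet, and $V=W,Z,h$. We are not aware of an earlier study of this chain, although related ideas exist in other models. Vectorlike leptons from colored parents were studied for leptoquarks in Ref.~\cite{Dubey}. Multimuon decays of vectorlike fermions through a $Z'$ were discussed in Refs.~\cite{KRT,KR}, and Ref.~\cite{KR} recasts the ATLAS search~\cite{ATLAS4L} that we also use.

In section~\ref{sec:VLQ} we derive the rate, estimate the efficiency and backgrounds, and obtain the reach for new quarks. Sections~\ref{sec:VLL} and~\ref{sec:H} give the reach for new leptons and heavy Higgses. Uncertainties are discussed in section~\ref{sec:sum}.

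\section{Vectorlike quark signatures}
\label{sec:VLQ}

We use the model of Ref.~\cite{Snowmass} with the singlet vectorlike fermions decoupled and the coupling of $Q$ to $H_u$ set to zero. The relevant fields are listed in Table~\ref{tab:fields}. In addition to the type-II Yukawa terms, the Lagrangian contains
\begin{equation}
-{\cal L}\supset \lambda_Q\,\bar Q_L b_R H_d+\lambda_L\,\bar L_L\mu_R H_d+M_Q\bar Q_LQ_R+M_L\bar L_LL_R+{\rm h.c.}
\label{eq:lag}
\end{equation}
In the alignment limit, $H_d=\cos\beta\,\Phi_h+\sin\beta\,\Phi$. The doublet $\Phi_h$ contains $h$ and the Goldstone bosons, while $\Phi$ contains $H$, $A$ and $H^\pm$. We work at tree level and neglect the electroweak scale compared with the new masses. The members of each heavy doublet are then degenerate, and $W$ and $Z$ can be replaced by Goldstone bosons. The coupling $\lambda_Q$ cancels from all branching ratios. We take it small, say $10^{-2}$, so that $Q$ is narrow, decays promptly and has negligible mixing.

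\begin{table}[h]
\begin{tabular}{c|cccccc}
\hline\hline
 & ~$b_R$~ & ~$\mu_R$~ & ~$Q_{L,R}$~ & ~$L_{L,R}$~ & ~$H_d$~ & ~$H_u$~\\
\hline
SU(2)$_{\rm L}$ & \bf1 & \bf1 & \bf2 & \bf2 & \bf2 & \bf2\\
U(1)$_{\rm Y}$ & $-\frac13$ & $-1$ & $\frac16$ & $-\frac12$ & $\frac12$ & $-\frac12$\\
$Z_2$ & $-$ & $-$ & $+$ & $+$ & $-$ & $+$\\
\hline\hline
\end{tabular}
\caption{Charges of the fields entering the double cascade.}
\label{tab:fields}
\end{table}

\subsection{Double cascade decays}

In components, Eq.~(\ref{eq:lag}) gives
\begin{equation}
t_4\to bH^+\to b\,\nu_4\,\mu^+\to b\,W^+\mu^-\mu^+,\qquad
b_4\to b\,(H/A)\to b\,e_4^\mp\mu^\pm\to b\,(Z/h)\,\mu^-\mu^+ .
\end{equation}
The doublet $L$ is both created and destroyed through its coupling to $\mu_R$, so neither muon can be replaced by a neutrino. Both quarks and all three heavy Higgses therefore feed the same signal, and no leptonic decay of $V$ is needed.

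For a chiral Yukawa coupling $g$ between a fermion $F$ of mass $M$, a massless fermion $f$ and a complex scalar $\phi$ of mass $q$, the spin-summed squared amplitude is $g^2|M^2-q^2|$. Hence
\begin{equation}
\Gamma(F\to f\phi)=\frac{g^2M}{32\pi}\Big(1-\frac{q^2}{M^2}\Big)^2,\qquad
\Gamma(\phi\to F\bar f)=\frac{g^2q}{16\pi}\Big(1-\frac{M^2}{q^2}\Big)^2 .
\label{eq:widths}
\end{equation}
The ordinary decays $Q\to bV$ have total width $\Gamma_0=\lambda_Q^2\cos^2\!\beta\,M_Q/32\pi$.

Define $x=q^2/M_Q^2$, $x_H=m_H^2/M_Q^2$ and $x_L=M_L^2/M_Q^2$. Each component of $\Phi$, at virtuality $q$, decays to $L\mu$ or to SM fermions with width $g_X^2q/16\pi$, where
\begin{align}
g_L^2(x)&=\lambda_L^2\sin^2\!\beta\,(1-x_L/x)^2\,\theta(x-x_L),\\
g_{\rm SM}^2&=3y_t^2\cot^2\!\beta+(3y_b^2+y_\tau^2)\tan^2\!\beta\simeq2.07\cot^2\!\beta+6.5\times10^{-4}\tan^2\!\beta .
\end{align}
We have used the SM Yukawa couplings at the scale of the new masses, $y_t\simeq0.83$, $y_b\simeq0.0135$ and $y_\tau\simeq0.010$. The competing coupling $g_{\rm SM}^2$ has a minimum of only $0.073$, at $\tan\beta\simeq7.5$. Thus the weak couplings to SM fermions, which make $\Phi$ hard to produce directly, let $\Phi\to L\mu$ dominate.

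Since $\Phi$ is a scalar, the width of $Q\to bX$ factorizes:
\begin{equation}
R_X\equiv\frac{\Gamma(Q\to bX)}{\Gamma_0}
=\int\frac{dq^2}{\pi\Gamma_0}\,\frac{\Gamma(Q\to b\Phi)\;q\,\Gamma(\Phi\to X)}{(q^2-m_H^2)^2+m_H^2\Gamma_H^2}
=\frac{\tan^2\!\beta}{16\pi^2}\int_0^1\frac{x(1-x)^2g_X^2(x)\,dx}{(x-x_H)^2+\kappa^2},
\label{eq:R}
\end{equation}
where $\kappa=x_H\Gamma_H/m_H$. Exchange of $\Phi_h$ in $Q\to bL\mu$ is suppressed by $\cot^2\beta$ in the amplitude, and we neglect it.

For $x_H>1$ the pole lies outside the range of integration and $\kappa$ can be dropped. For $x_L<x_H<1$ we have $\kappa=x_H[g_L^2(x_H)+g_{\rm SM}^2]/16\pi$, and we expand
\begin{equation}
\frac{1}{(x-x_H)^2+\kappa^2}=\frac{\pi}{\kappa}\,\delta(x-x_H)+{\rm Pf}\,\frac1{(x-x_H)^2}+{\cal O}(\kappa),
\end{equation}
where Pf denotes the finite part. The expansion parameter is $\kappa/\min(1-x_H,x_H-x_L)$, which is at most 0.12 for the points used below.

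Both cases lead to one integral. With $w=(1-x_H)(x_H-x_L)/x_H$ and $c=w\,[2(1+x_L-2x_H)-w]$, partial fractions give
\begin{equation}
\frac{(1-x)^2(x-x_L)^2}{x(x-x_H)^2}=x+2(x_H-1-x_L)+\frac{x_L^2}{x_H^2\,x}+\frac{x_Hw^2}{(x-x_H)^2}+\frac{c}{x-x_H}.
\end{equation}
Its finite-part integral from $x_L$ to 1 is
\begin{equation}
J(x_H,x_L)=(1-x_L)\Big[2x_H-\tfrac32(1+x_L)-w\Big]-\frac{x_L^2}{x_H^2}\ln x_L+c\,\ln\Big|\frac{1-x_H}{x_H-x_L}\Big| .
\label{eq:J}
\end{equation}
Writing $B_H=g_L^2(x_H)/[g_L^2(x_H)+g_{\rm SM}^2]$, we obtain
\begin{align}
R_L&=\tan^2\!\beta\,\Big[\theta(1-x_H)\,(1-x_H)^2B_H+\frac{\lambda_L^2\sin^2\!\beta}{16\pi^2}\,J(x_H,x_L)\Big],\label{eq:RL}\\
R_{\rm SM}&=\tan^2\!\beta\,\Big[\theta(1-x_H)\,(1-x_H)^2(1-B_H)+\frac{g_{\rm SM}^2}{16\pi^2}\,J(x_H,0)\Big].\label{eq:RS}
\end{align}

The same calculation gives the ratio $r$ of the three-body decays $L\to\mu\Phi^*$ to the decays $L\to\mu V$. The three-body decays also contain a muon, but we discard them to keep a single topology. The branching ratio of either $t_4$ or $b_4$ into the chain~(\ref{eq:chain}) is then
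\begin{equation}
P=\frac{R_L}{1+R_L+R_{\rm SM}}\;\frac1{1+r},\qquad r=\frac{\tan^2\!\beta\;g_{\rm SM}^2}{16\pi^2}\,J\Big(\frac{m_H^2}{M_L^2},0\Big).
\label{eq:P}
\end{equation}
For $\lambda_L=1$ it reaches almost 80\%.

\subsection{Pair production}

The NNLO cross section for one heavy quark at 13 TeV is tabulated from 0.7 to 1.8 TeV in Table~1 of Ref.~\cite{CMSxs}. With $M$ in TeV, all twelve entries are reproduced within 2\% by
\begin{equation}
\sigma_{13}(M)=367\ {\rm fb}\times M^{-4.64}\,(1-M/6.5)^{12.7}.
\end{equation}
For example, at $M=0.7$, 1.0, 1.4 and 1.8 this gives 452, 44, 3.5 and 0.39 fb, against the tabulated 455, 44, 3.5 and 0.39 fb.

Up to logarithms, $M^2\sigma$ depends only on $M/\sqrt s$, so $\sigma_{14}(M)\simeq(13/14)^2\sigma_{13}(13M/14)$. We lower this by 5\% to allow for the evolution of $\alpha_s$ and the parton densities:
\begin{equation}
\sigma_{14}(M)=424\ {\rm fb}\times M^{-4.64}\,(1-M/7)^{12.7}.
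\label{eq:xs}
\end{equation}
This gives 31 and 3.0 fb at 1.1 and 1.5 TeV, slightly below the independent 14 TeV results of 32 and 3.3 fb~\cite{Cacciari}. Our use of Eq.~(\ref{eq:xs}) between 2.25 and 2.85 TeV is an extrapolation.

In this range $\sigma\propto M^{-n}$ with $n\simeq11$--$13$. The corresponding power-law parton luminosity, together with $\hat\sigma\propto v/\hat s$, gives $d\sigma\propto v(1-v^2)^{n/2-1}dv^2$ for the quark velocity $v$ in the pair frame. Hence $\langle v^2\rangle=3/(n+3)\simeq0.2$, and the heavy particles move slowly.

\subsection{$4\mu$ signatures}

The region SR0$_{\rm breq}$ of the ATLAS search~\cite{ATLAS4L} requires at least four electrons or muons, at least one $b$-tagged jet, and $m_{\rm eff}>1.3$ TeV. Here $m_{\rm eff}$ is the scalar sum of the lepton, jet and missing transverse momenta. Events with a $Z$ candidate between 81.2 and 101.2 GeV are vetoed, and muons within $\Delta R=0.4$ of a jet are discarded. We consider two selections:
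\begin{itemize}
\item {\it Loose}: SR0$_{\rm breq}$ without change.
\item {\it Tight}: the subset of SR0$_{\rm breq}$ with at least four muons and $m_{\rm eff}>2.5$ TeV.
\end{itemize}
We assume that the Run 2 detector performance is maintained.

\subsubsection{Signal efficiency}

In the rest frame of $\Phi$, each muon is isotropic and independent of everything outside that decay. Let $\Phi$ have four-velocity $u$, rapidity $y$, and $\gamma_T^2=1+u_T^2$. Boosting the isotropic distribution gives
\begin{equation}
\rho(\eta,\varphi)=\frac1{4\pi\,[\gamma_T\cosh(\eta-y)-u_T\cos\varphi]^{2}} .
\label{eq:rho}
\end{equation}
We use this to estimate each loss, and treat the losses as independent.

{\it Muon acceptance.} Integrating Eq.~(\ref{eq:rho}), with $S=\sinh(\eta_0-y)>0$, gives
\begin{equation}
{\rm Prob}(\eta>\eta_0)=\frac12\bigg[1-\frac{\gamma_TS}{\sqrt{1+\gamma_T^2S^2}}\bigg]\le\frac{1-\tanh(\eta_0-y)}2 .
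\end{equation}
We take $\eta_0=2.5$, although ATLAS accepts muons up to 2.7. We also take $|y|=0.8$, which is large for slow particles whose pair rapidity cannot exceed $\ln(\sqrt s/2M_Q)\simeq1$. The two ends of the detector then lose at most 3.4\% per muon, giving a factor 0.87. Momentum thresholds are unimportant. For all on-shell points below, the softer muon has an energy above 200 GeV in the $\Phi$ frame, and the $b$ quark above 140 GeV in the $Q$ frame. For virtual $\Phi$, the spectrum in Eq.~(\ref{eq:R}) vanishes quadratically at both soft endpoints.

{\it Separation from jets.} Consider a muon and a jet emitted independently and isotropically from sources with transverse velocities $\vec v_1$ and $\vec v_2$. They overlap most often when the sources have equal rapidity. We expand Eq.~(\ref{eq:rho}) to second order in the velocities, and use $\langle n_an_b\rangle=\frac25\delta_{ab}$ for the transverse components of a unit vector averaged with weight $\sin^2\theta$. For a small cone of radius $R$ this gives
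\begin{equation}
{\rm Prob}(\Delta R<R)\simeq\pi R^2\!\int\! d\eta\,d\varphi\,\rho_1\rho_2\simeq\frac{R^2}6\Big[1+\frac{v_1^2+v_2^2}5+\frac85\,\vec v_1\!\cdot\!\vec v_2\Big].
\end{equation}
Each muon must avoid the $b$ jet of its own chain ($\vec v_2\simeq\vec v_1$), and the $b$ jet and boosted $V$ of the other chain ($\vec v_2\simeq-\vec v_1$). The three brackets sum to $3-\frac25v_1^2$, so the loss is about $R^2/2=0.08$ per muon.

Overlap with the $V$ of the same chain is negligible. In the $L$ frame, $V$ is opposite to the second muon. The squared amplitude for the two muon momenta $p_1$ and $p_2$ is proportional to
\begin{equation}
2(p_1\!\cdot\!p_L)(p_2\!\cdot\!p_L)-M_L^2\,p_1\!\cdot\!p_2\;\propto\;1+\cos\theta_{12}
\label{eq:spin}
\end{equation}
in that frame, and it vanishes when $V$ is parallel to the first muon.

Initial-state radiation adds about $(2\alpha_sC/\pi)\ln(p_{\max}/20\ {\rm GeV})$ jets per unit rapidity. For $\alpha_s=0.11$ and $p_{\max}=0.7$ TeV, this is 0.33 for quarks ($C=4/3$) and 0.75 for gluons ($C=3$). Using the larger value adds a loss of $0.75R^2/2=0.06$ per muon. The total separation factor is $(1-0.14)^4=0.55$.

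{\it $Z$ veto.} The veto window has width $\Delta=3648\ {\rm GeV}^2$ in $m_{\mu\mu}^2$. Within one chain, Eq.~(\ref{eq:spin}) gives the density $2(1-z)$ for $z=m_{\mu\mu}^2/(q^2-M_L^2)$. The veto probability is therefore at most $2\Delta/(q^2-M_L^2)$.

Next take muons from different chains, with energies $E$ and $E'$ in their respective $\Phi$ frames. At fixed momentum $k$ of the second muon, $m_{\mu\mu}^2$ is uniform on $[0,4E\,k\!\cdot\!u]$. Averaging over the direction of $k$ gives $\langle1/k\!\cdot\!u\rangle=\zeta/(E'\sinh\zeta)\le1/E'$, where $\zeta$ is the relative rapidity of the two Higgses. The veto probability is therefore at most $\Delta/4EE'$, for any production kinematics.

Summed over the four opposite-sign pairs, these losses are below 4\% for our points. Genuine $Z\to ee,\mu\mu$ decays remove a further 3.4\%, averaged over $t_4$ and $b_4$ events. We round the surviving fraction down to 0.90, which also allows for pairs involving leptons from $W$ and $h$ decays.

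{\it Effective mass.} An unfavorable configuration has each quark at rest, with all its decay products along one axis. Then $m_{\rm eff}=M_Q(\sin\theta_1+\sin\theta_2)$, and for isotropic axes ${\rm Prob}(m_{\rm eff}<aM_Q)=a^4/24+a^6/120+\dots$. The tight cut has $a\lesssim1$ for the points where it is needed, so we assign a factor 0.94.

{\it Identification.} We take 0.95 per muon for reconstruction and isolation~\cite{ATLASmu}. We take 0.70 per $b$ jet for acceptance and tagging, compared with the nominal tagging efficiency of 0.85 in Ref.~\cite{ATLAS4L}. The probability of at least one tag is then 0.91.

The product of these factors is
\begin{equation}
\epsilon\simeq0.87\times0.55\times0.90\times0.94\times0.95^4\times0.91\simeq0.30,
\end{equation}
which we use for both selections. Counting $t_4\bar t_4$ and $b_4\bar b_4$, the signal in 3 ab$^{-1}$ is
\begin{equation}
N=2\,\sigma_{14}(M_Q)\times3000\ {\rm fb}^{-1}\times\epsilon\,P^2 .
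\label{eq:N}
\end{equation}

\subsubsection{Backgrounds}

In 139 fb$^{-1}$, ATLAS expects $1.2\pm0.3$ events in SR0$_{\rm breq}$ and observes three~\cite{ATLAS4L}. The expectation includes non-prompt leptons, and its largest component is $t\bar tZ$.

We rescale this number with parton luminosities, in the spirit of Ref.~\cite{SalamWeiler}, using Eq.~(\ref{eq:xs}) with $2M$ equal to the $m_{\rm eff}$ cut as a proxy. Going from 13 to 14 TeV gives a factor of about 1.4. The loose selection thus has
\begin{equation}
B_{\rm loose}\simeq1.2\times\frac{3000}{139}\times1.4\simeq36 .
\end{equation}

By lepton universality, the four-muon fraction is $1/4$ for $ZZ$, $1/8$ for $t\bar tZ$, and $1/16$ for four $W$ bosons. We use $1/2$, to allow for the higher muon efficiency and for non-prompt muons. Raising the cut to 2.5 TeV gives a further factor $\sigma_{14}(1.25)/\sigma_{14}(0.65)\simeq1/73$, leaving about 0.25 events. Electroweak logarithms and $qg$ initial states can make the true tail harder than this proxy, so we adopt the larger value $B_{\rm tight}=1$.

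As in Ref.~\cite{DLMS21}, the expected 95\% CL limit $s_{95}$ on the signal solves
\begin{equation}
e^{-s_{95}}\sum_{k=0}^{B}\frac{(s_{95}+B)^k}{k!}=0.05\sum_{k=0}^{B}\frac{B^k}{k!} .
\end{equation}
For $B=1$, 3, 10 and 36 this gives $s_{95}=4.1$, 5.4, 8.1 and 13.6. For the loose selection we include a 10\% background uncertainty through the Gaussian factor $\sqrt{1+0.1^2B}$. A point is then within reach if
\begin{equation}
N>16\quad\text{(loose)},\qquad N>4.1\quad\text{(tight)}.
\label{eq:crit}
\end{equation}
Ten events over a background of one have a $p$-value of $1.1\times10^{-7}$. A median $5\sigma$ discovery in the tight selection therefore needs $N>8.7$.

\subsubsection{Reach}

Table~\ref{tab:points} lists points that satisfy Eq.~(\ref{eq:crit}). As in Ref.~\cite{Snowmass}, the reach means the largest mass at which some allowed point can be tested.

Every row follows from Eqs.~(\ref{eq:J})--(\ref{eq:P}), (\ref{eq:xs}) and (\ref{eq:N}). For example, point 3 has $x_H=0.596$, $x_L=0.208$, $g_L^2=0.418$ and $g_{\rm SM}^2=0.078$. The integrals are $J(x_H,x_L)=-0.51$ and $J(x_H,0)=-0.59$, and $r<10^{-3}$. This gives $P=0.78$, and $\sigma_{14}=4.3\times10^{-3}$ fb then gives $N=4.7$.

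\begin{table}[t]
\begin{tabular}{c|ccccc|ccc|cc}
\hline\hline
point & ~$M_Q$~ & ~$m_H$~ & ~$M_L$~ & $\tan\beta$ & ~$\lambda_L$~ & ~$R_L$~ & $R_{\rm SM}$ & ~~$P$~~ & ~~$N$~~ & selection\\
\hline
1 & \bf2.55 & 2.05 & 1.30 & 9 & 1 & 8.11 & 1.82 & 0.741 & 17.3 & loose\\
2 & \bf2.70 & 2.10 & 1.30 & 9 & 1 & 10.2 & 2.16 & 0.764 & 9.1 & tight, $5\sigma$\\
3 & \bf2.85 & 2.20 & 1.30 & 9 & 1 & 10.9 & 2.06 & 0.780 & 4.7 & tight\\
4 & \bf2.80 & 2.35 & 1.65 & 10 & 1 & 6.39 & 2.20 & 0.665 & 4.3 & tight\\
\hline
5 & 2.25 & 2.05 & \bf1.70 & 11 & 1 & 1.72 & 1.77 & 0.381 & 18.6 & loose\\
6 & 2.50 & 2.27 & \bf1.90 & 11 & 1 & 1.76 & 1.96 & 0.370 & 5.4 & tight\\
7 & 2.40 & 2.22 & \bf2.00 & 14 & 3.5 & 2.77 & 1.07 & 0.558 & 19.8 & loose\\
8 & 2.65 & 2.47 & \bf2.25 & 14 & 3.5 & 2.18 & 1.03 & 0.503 & 5.0 & tight\\
\hline
9 & 2.65 & \bf2.30 & 1.30 & 5 & 1 & 1.22 & 0.28 & 0.488 & 4.7 & tight\\
10 & 2.40 & \bf2.20 & 1.30 & 9 & 1 & 1.74 & 0.34 & 0.565 & 20.2 & loose\\
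11 & 2.75 & \bf2.50 & 1.30 & 9 & 1 & 2.14 & 0.33 & 0.616 & 4.7 & tight\\
12 & 2.70 & \bf2.55 & 1.30 & 15 & 1 & 2.27 & 0.71 & 0.570 & 5.1 & tight\\
13 & 2.30 & \bf2.80 & 1.30 & 40 & 3.5 & 1.43 & 0.85 & 0.415 & 17.5 & loose\\
14 & 2.40 & \bf3.70 & 1.30 & 50 & 3.5 & 0.61 & 0.57 & 0.269 & 4.6 & tight\\
\hline\hline
\end{tabular}
\caption{Branching ratios $P$ and expected signal events $N$ at the HL-LHC. Masses are in TeV. The last column gives the selection that suffices to test the point.}
\label{tab:points}
\end{table}

The points respect the following existing constraints. The muon mixing angle, $174\ {\rm GeV}\times\lambda_L\cos\beta/M_L$, is at most 0.027, below the electroweak precision bound of about 0.04~\cite{EWPO}. The leptons are heavier than 1.27 TeV~\cite{ATLASVLL}. The Higgs masses lie beyond the Run 2 limits of Refs.~\cite{ATLAStautau,DKLMS22}. Each point predicts less than one event in the existing SR0$_{\rm breq}$ data.

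Point 1 shows that the unmodified ATLAS selection reaches $M_Q=2.55$ TeV, already above the 2.4 TeV of the dedicated multi-$b$ search. The tight selection reaches 2.85 TeV (point 3) and allows discovery at 2.7 TeV (point 2). The reach is still 2.8 TeV if the leptons lie just beyond the projected Drell-Yan limit (point 4).

\section{Vectorlike lepton signatures}
\label{sec:VLL}

In the chain~(\ref{eq:chain}), the lepton mass affects the rate only through $P$. Heavy leptons require a compressed spectrum, and Eq.~(\ref{eq:RL}) shows how much compression is tolerable. The two steps of the cascade dominate their competitors when
\begin{equation}
1-\frac{m_H^2}{M_Q^2}\gtrsim\cot\beta,\qquad 1-\frac{M_L^2}{m_H^2}\gtrsim\frac{g_{\rm SM}}{\lambda_L\sin\beta}.
\end{equation}
Near $\tan\beta=11$ the right-hand sides are only $0.09$ and $0.3/\lambda_L$. The lepton can therefore carry most of the quark mass while still being produced at a QCD rate.

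For $\lambda_L=1$, the loose and tight selections reach $M_L=1.7$ and 1.9 TeV (points 5 and 6). Both exceed the 1.5 TeV from direct Higgs production~\cite{Snowmass,DKLMS22} and the 1.6 TeV from Drell-Yan production~\cite{CMSreview}. At point 6 the quarks are also beyond the reach of the multi-$b$ search.

For $\lambda_L=3.5$, the largest value considered in Ref.~\cite{DKLMS22}, the loose selection matches the 2.0 TeV found there. The tight selection extends it to 2.25 TeV (points 7 and 8).

\section{Heavy Higgs signatures}
\label{sec:H}

\subsection{Higgses lighter than the new quarks}

For $\lambda_L=1$, the tight selection reaches $m_H=2.3$ TeV at $\tan\beta=5$ and 2.5 TeV at $\tan\beta=9$ (points 9 and 11). The previous reach in this range is 2.2 TeV~\cite{DLMS21}. Our numbers include the phase space suppression of $Q\to b\Phi$, and they apply to the charged Higgs as well as the neutral ones.

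At $\tan\beta=15$ the reach is 2.55 TeV (point 12). This exceeds the simulated 2.2 TeV of Ref.~\cite{DKLMS22} for the same range of couplings. It does not exceed the 3.3 TeV estimated in Ref.~\cite{Snowmass} for large $\tan\beta$.

\subsection{Higgses heavier than the new quarks}

The signal survives for $m_H>M_Q$, because $\Gamma_0$ is proportional to $\cos^2\beta$. The three-body decay $Q\to bL\mu$ then carries the relative factor $\tan^2\beta/16\pi^2$, which is about 16 at $\tan\beta=50$. The final state is unchanged, and Eq.~(\ref{eq:rho}) holds at each value of $q$.

Equation~(\ref{eq:J}) involves large cancellations in this regime, so an independent check is useful. The weight $(1-x)^2(x-x_L)^2$ has integral $(1-x_L)^5/30$ and mean $\bar x=(1+x_L)/2$. The remaining factor $1/[x(x_H-x)^2]$ is convex, since its logarithm is convex. Jensen's inequality gives
\begin{equation}
J(x_H,x_L)\ge\frac{(1-x_L)^5}{30\,\bar x\,(x_H-\bar x)^2}\qquad(x_H>1).
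\end{equation}
At point 14 the bound is $3.0\times10^{-3}$ and the exact value is $3.1\times10^{-3}$.

For $\lambda_L=3.5$, the loose and tight selections are sensitive to $m_H=2.8$ and 3.7 TeV (points 13 and 14). Direct production reaches 2.7 TeV for the same range of couplings~\cite{DKLMS22}. Our sensitivity here is indirect: the rate tests $m_H$, but there is no Higgs resonance to reconstruct. This coupling is also at the edge of perturbativity, so loop corrections may be appreciable.

\section{Discussion and summary}
\label{sec:sum}

We have shown that a vectorlike quark doublet can decay dominantly through a heavy Higgs boson and a vectorlike lepton, producing a muon pair in every such decay. Table~\ref{tab:sum} compares the resulting reach with earlier projections in the same model. The entries are attained at different parameter points.

\begin{table}[h]
\begin{tabular}{l|c|c|cc}
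\hline\hline
 & Ref.~\cite{Snowmass} & other projections & ~loose~ & ~tight~\\
\hline
$M_Q$, $\lambda_L\le1$ & 2.4 & 2.4~\cite{DLMS21} & 2.55 & 2.85\\
$M_L$, $\lambda_L\le1$ & 1.5 & 1.6~\cite{CMSreview} & 1.7 & 1.9\\
$M_L$, $\lambda_L\le3.5$ & -- & 2.0~\cite{DKLMS22} & 2.0 & 2.25\\
$m_H$, $\tan\beta<10$, $\lambda_L\le1$ & 2.1 & 2.2~\cite{DLMS21} & 2.2 & 2.5\\
$m_H$, large $\tan\beta$, $\lambda_L\le3.5$ & 3.3 (with $\lambda_L\le1$) & 2.7~\cite{DKLMS22} & 2.8 & 3.7\\
\hline\hline
\end{tabular}
\caption{Projected 95\% CL reach in TeV, for 3 ab$^{-1}$.}
\label{tab:sum}
\end{table}

The branching ratio~(\ref{eq:P}) is a tree-level calculation. Three other inputs are estimates that a full simulation should refine: the extrapolated cross section, the efficiency, and the rescaled background. The steep fall of Eq.~(\ref{eq:xs}) limits their impact, since a change of $N/s_{95}$ by a factor $f$ shifts the quark reach by only
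\begin{equation}
\delta M_Q\simeq0.22\ {\rm TeV}\times\ln f .
\end{equation}
A 30\% smaller cross section costs 0.08 TeV. A tight background of ten events, forty times the scaling estimate, costs 0.15 TeV. If the uncertainty of the loose background stays at its present 25\%, the loose reach drops by 0.09 TeV. The signal would have to be overestimated by a factor of about eight for the tight reach to fall to 2.4 TeV.

Halving the efficiency lowers the on-shell entries by about 6\%, and the first four tight entries of Table~\ref{tab:sum} then remain above all earlier projections. The last entry is the least secure, since the same change brings it down to about 3.3 TeV.

The gain requires a lepton doublet lighter than both the new quarks and the heavy Higgses, $\lambda_L$ of order one, and $\tan\beta\gtrsim5$. Elsewhere the searches of Ref.~\cite{Snowmass} remain necessary. Where both apply they are complementary, because a large $B_H$ depletes the $6b$ signal by $(1-B_H)^2$ and moves those events into muon channels. In the event of a discovery, the $V\mu$, $V\mu\mu$ and $bV\mu\mu$ invariant masses of an on-shell chain would give all three new masses from the same events.

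\end{document}
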